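\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf A Short Proof of the Characterizations of Besov Spaces
on Metric Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{0.92\textwidth}\small
\noindent{\bf Abstract}\quad We give a short proof of the theorem of
Gogatishvili, Koskela and Zhou that describes the Besov spaces of a doubling
metric measure space by differences, by local oscillations and by fractional
Haj\l asz gradients. The whole range of parameters is covered, together with
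its optimality. The proof needs no medians, no maximal theorem and no embedding
theorem for Haj\l asz-Sobolev spaces.
\end{minipage}
\end{center}

\section{Introduction}

Throughout, $(\X,d)$ is a metric space carrying a Borel regular measure $\mu$
that gives finite and positive mass to each open ball $B(x,r)$. The measure is
{\it doubling}: for some $C_1>1$ and $n>0$,
\[
\mu(B(x,\lambda r))\le C_1\lambda^n\mu(B(x,r))
\qquad(x\in\X,\ r>0,\ \lambda>1).
\]
For a measurable function $u:\X\to\R$ and $\sigma\in(0,\infty]$, the mean
difference and the oscillation of $u$ at the point $x$ and the scale $t$ are
\begin{align*}
D_\sigma(x,t)&\equiv\Big(\fint_{B(x,t)}|u(x)-u(y)|^\sigma\,d\mu(y)\Big)^{1/\sigma},\\
O_\sigma(x,t)&\equiv\inf_{c\in\R}\Big(\fint_{B(x,t)}|u(y)-c|^\sigma\,d\mu(y)\Big)^{1/\sigma}.
\end{align*}
Here $\fint$ is the integral average, and an infinite exponent always indicates
an essential supremum. Given $s\in(0,\infty)$ and $p,q\in(0,\infty]$, we
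measure the size of a function $F\ge0$ on $\X\times(0,\infty)$ by
\begin{equation}\label{norm}
\|F\|\equiv\Big(\int_0^\infty\big[t^{-s}\|F(\cdot,t)\|_{L^p(\X)}\big]^q\,
\frac{dt}t\Big)^{1/q}.
\end{equation}
In this notation, the Besov spaces of \cite{gks} are the following.

\begin{defn}\label{d1}
The {\it homogeneous Besov space} $\dot B^s_{p,q}(\X)$ consists of those
$u\in L^p_\loc(\X)$ for which $\|u\|_{\dot B^s_{p,q}(\X)}\equiv\|D_p\|$ is
finite.
\end{defn}

Gogatishvili, Koskela and Zhou \cite{gkz} compared this space with the spaces
generated by four measures of smoothness. For $\sigma\in(0,\infty)$ and
$\epsilon\in[0,s]$, these are
\begin{align*}
C^{s,\sigma}_t(u)(x)&\equiv t^{-s}D_\sigma(x,t),\\
I^{s,\sigma}_t(u)(x)&\equiv t^{-s}O_\sigma(x,t),\\
S^{s,\epsilon,\sigma}_t(u)(x)&\equiv t^{-s}\sup_{0<r\le t}(t/r)^\epsilon O_\sigma(x,r),\\
A^{s,\sigma}_t(u)(x)&\equiv t^{-s}\Big(\fint_{B(x,t)}|u-u_{B(x,t)}|^\sigma\,d\mu\Big)^{1/\sigma},
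\end{align*}
where $u_B\equiv\fint_Bu\,d\mu$. The last quantity is understood to be infinite
if $u$ is not integrable on $B(x,t)$.

\begin{defn}\label{d2}
Let $\vec E=\{E_t\}_{t>0}$ be one of these four families. The {\it space of
Besov type} $\vec E\dot B_{p,q}(\X)$ consists of those $u\in L^\sigma_\loc(\X)$
for which
\[
\|u\|_{\vec E\dot B_{p,q}(\X)}\equiv
\Big(\int_0^\infty\|E_t(u)\|_{L^p(\X)}^q\,\frac{dt}t\Big)^{1/q}<\infty.
\]
\end{defn}

Write $p_*(s)\equiv np/(n-ps)$ if $p<n/s$, and $p_*(s)\equiv\infty$ otherwise.
Our aim is to give a simpler proof of the two main theorems of \cite{gkz}.

\begin{thm}[\cite{gkz}]\label{t1}
For $s\in(0,\infty)$ and $p,q\in(0,\infty]$, the space $\dot B^s_{p,q}(\X)$
coincides, with equivalent quasi-seminorms, with each of the following:
\begin{itemize}
\item[\rm(i)] $\vec C^{s,\sigma}\dot B_{p,q}(\X)$, for $0<\sigma\le p$;
\item[\rm(ii)] $\vec I^{s,\sigma}\dot B_{p,q}(\X)$, for $0<\sigma<p_*(s)$;
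\item[\rm(iii)] $\vec S^{s,\epsilon,\sigma}\dot B_{p,q}(\X)$, for
$0\le\epsilon<s$ and $0<\sigma<p_*(s)$;
\item[\rm(iv)] $\vec A^{s,\sigma}\dot B_{p,q}(\X)$, for $p>n/(n+s)$ and
$0<\sigma<p_*(s)$.
\end{itemize}
These ranges are optimal. Namely, for $s\in(0,1)$ and $p\in(0,\infty)$:
\begin{itemize}
\item[\rm(v)] If $p<n/s$ and $\sigma>p_*(s)$, some function lies in
$\dot B^s_{p,q}(\R^n)$ for every $q\in(0,\infty]$ but not in
$L^\sigma_\loc(\R^n)$. It therefore lies in no space
$\vec E\dot B_{p,q}(\R^n)$ with $\vec E=\vec A^{s,\sigma}$,
$\vec I^{s,\sigma}$ or $\vec S^{s,\epsilon,\sigma}$.
\item[\rm(vi)] If $p<\sigma<\infty$ and $s<n/p-n/\sigma$, some function lies in
$\dot B^s_{p,q}(\R^n)\setminus\vec C^{s,\sigma}\dot B_{p,q}(\R^n)$ for every
$q\in(0,\infty]$.
\item[\rm(vii)] Some function lies in
$\dot B^s_{p,p}(\R^n)\setminus\vec S^{s,s,p}\dot B_{p,p}(\R^n)$.
\end{itemize}
\end{thm}

The second theorem concerns the pointwise gradients of Koskela, Yang and Zhou
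\cite{kyz}. For $k\in\Z$, put $J_k\equiv[2^{-k-1},2^{-k})$.

\begin{defn}\label{d3}
A {\it fractional $s$-Haj\l asz gradient} of $u$ is a sequence
$\vec g=\{g_k\}_{k\in\Z}$ of measurable functions $g_k\ge0$ such that, for some
null set $E$ and every $k\in\Z$,
\[
|u(x)-u(y)|\le d(x,y)^s[g_k(x)+g_k(y)]
\quad\text{if }x,y\notin E\text{ and }d(x,y)\in J_k.
\]
We then write $\vec g\in\mathbb D^s(u)$. The {\it homogeneous Haj\l asz-Besov
space} $\dot N^s_{p,q}(\X)$ consists of the measurable $u$ for which
\[
\|u\|_{\dot N^s_{p,q}(\X)}\equiv\inf_{\vec g\in\mathbb D^s(u)}
\|\vec g\|_{\ell^q(L^p(\X))}<\infty,
\]
where $\|\vec g\|_{\ell^q(L^p(\X))}\equiv(\sum_k\|g_k\|^q_{L^p(\X)})^{1/q}$.
\end{defn}

\begin{thm}[\cite{gkz}]\label{t2}
The spaces $\dot N^s_{p,q}(\X)$ and $\dot B^s_{p,q}(\X)$ coincide, with
equivalent quasi-seminorms, for all $s\in(0,\infty)$ and $p,q\in(0,\infty]$.
\end{thm}

The proof in \cite{gkz} compares every space with $\dot N^s_{p,q}(\X)$. To pass
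from gradients to oscillations, it extends Haj\l asz's Sobolev embedding theorem
\cite[Theorem 8.7]{h} to all $s>0$, transfers it to fractional gradients as in
\cite{kyz}, and applies the Hardy-Littlewood maximal theorem. To pass back, it
uses medians and Fujii's differentiation theorem for them \cite{f}.

We compare everything with the differences $D_\sigma$ instead, and none of those
tools is then needed. First, $D_\sigma$ at a single scale is already a gradient
(Lemma \ref{l2}). This gives Theorem \ref{t2} and Theorem \ref{t1}(i) without
any chain of balls. Second, since $|a-b|^\delta$ is a metric for $\delta\le1$,
the quantity $D_\delta^\delta$ can itself be telescoped, and no approximating
constants have to be selected (Lemma \ref{l3}). Third, the range
$\sigma<p_*(s)$ is open, so the gain of integrability follows by bounding the
same telescoping sum by a geometric series (Lemma \ref{l4}). The averages that
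occur are taken at one scale, where Fubini's theorem replaces the maximal
theorem. Spaces of finite and of infinite measure are treated together.

Besides Fubini's theorem and the inequalities of H\"older and Minkowski, we
quote only the Lebesgue differentiation theorem \cite[Theorem 1.8]{hei}: if
$\mu$ is doubling and $0\le f\in L^1_\loc(\X)$, then
$\fint_{B(x,r)}f\,d\mu\to f(x)$ as $r\to0$ for almost every $x$. All proofs are
in Section \ref{s2}, which ends with the examples for (v)--(vii). The origins
of the ideas and related work are discussed in Remark \ref{r1}.

Some conventions remain to be fixed. Membership of $L^\sigma_\loc(\X)$ means
membership of $L^\sigma(B)$ for every ball $B$. We write $A\lesssim B$ if
$A\le CB$, where $C$ depends only on $C_1$, $n$ and the exponents involved. The
case $\sigma=p=\infty$ of Theorem \ref{t1}(i) is just Definition \ref{d1}, so
we take $\sigma$ finite there. Changing $u$ on a null set, we may assume that it
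is a Borel function. The functions $D_\sigma$ and $O_\sigma$ are then
measurable, because $\X$ is separable and the infimum may be restricted to
rational $c$.

\section{Proofs of Theorem \ref{t1} and Theorem \ref{t2}}\label{s2}

Fix $s$, $p$, $q$ and a measurable function $u$. If $B(y,r)\subset B(x,R)$ and
$r\le R$, then $B(x,R)\subset B(y,2R)$, and doubling gives
\begin{equation}\label{dbl}
\fint_{B(y,r)}f\,d\mu\lesssim\Big(\frac Rr\Big)^n\fint_{B(x,R)}f\,d\mu
\qquad\text{for all measurable }f\ge0.
\end{equation}

Let $\beta\in(0,s)$; its value is immaterial until we specify it. For a
measurable function $F\ge0$ on $\X\times(0,\infty)$, define
\[
F^*(x,t)\equiv\sup_{j\ge0}2^{j\beta}F(x,2^{-j}t),\qquad
PF(x,t)\equiv\Big(\fint_{B(x,t)}F(y,t)^p\,d\mu(y)\Big)^{1/p},
\]
where $j$ runs over the integers. The first lemma collects the properties of
the quasi-norm \eqref{norm}. The other three are pointwise inequalities.

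\begin{lem}\label{l1}
For $\lambda>0$, the function $(x,t)\mapsto F(x,\lambda t)$ has quasi-norm
$\lambda^s\|F\|$. Moreover,
\[
\|F_1+F_2\|\lesssim\|F_1\|+\|F_2\|,\qquad
\|F^*\|\lesssim\|F\|,\qquad\|PF\|\lesssim\|F\|.
\]
\end{lem}

\begin{proof}
The first claim is a change of variable. Let $\eta\equiv\min\{1,p,q\}$. Then
$\|F\|^\eta$ is the mixed norm of $(t^{-s}F)^\eta$ with the exponents
$p/\eta\ge1$ and $q/\eta\ge1$. By Minkowski's inequality,
\begin{equation}\label{sum}
F^\eta\le\sum_jF_j^\eta\quad\text{implies}\quad
\|F\|^\eta\le\sum_j\|F_j\|^\eta.
\end{equation}
This gives the bound for $F_1+F_2$, and also
$\|F^*\|^\eta\le\sum_{j\ge0}2^{-j(s-\beta)\eta}\|F\|^\eta$.

The bound for $PF$ is obvious if $p=\infty$. If $p<\infty$, use
$\mu(B(y,t))\lesssim\mu(B(x,t))$ for $d(x,y)<t$ and Fubini's theorem:
\[
\int_\X[PF(x,t)]^p\,d\mu(x)
=\int_\X F(y,t)^p\int_{B(y,t)}\frac{d\mu(x)}{\mu(B(x,t))}\,d\mu(y)
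\lesssim\|F(\cdot,t)\|^p_{L^p(\X)}.\qedhere
\]
\end{proof}

\begin{lem}\label{l2}
If $\sigma\in(0,\infty)$ and $y,z\in B(x,t)$, then
\[
|u(y)-u(z)|\lesssim D_\sigma(y,2t)+D_\sigma(z,2t).
\]
\end{lem}

\begin{proof}
Average the inequality
$|u(y)-u(z)|^\sigma\lesssim|u(y)-u(w)|^\sigma+|u(z)-u(w)|^\sigma$ over
$w\in B(x,t)$. This ball lies in both $B(y,2t)$ and $B(z,2t)$, so \eqref{dbl}
applies.
\end{proof}

\begin{lem}\label{l3}
Let $\delta\in(0,1]$ and $u\in L^\delta_\loc(\X)$. For almost every $x$ and all
$t>0$,
\[
D_\delta(x,t)^\delta\lesssim\sum_{j\ge0}O_\delta(x,2^{-j}t)^\delta
\lesssim O_\delta^*(x,t)^\delta.
\]
\end{lem}

\begin{proof}
Since $\delta\le1$, for every $c\in\R$ we have
\[
|u(x)-u(y)|^\delta\le|u(x)-u(z)|^\delta+|u(z)-c|^\delta+|u(y)-c|^\delta.
\]
Average over $y\in B(x,t)$ and $z\in B(x,t/2)$, apply \eqref{dbl} to the middle
term on the right, and take the infimum over $c$. The result is
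\begin{equation}\label{step}
D_\delta(x,t)^\delta\le D_\delta(x,t/2)^\delta+C\,O_\delta(x,t)^\delta.
\end{equation}
Apply the Lebesgue differentiation theorem to $|u-c|^\delta$ for each rational
$c$. Outside one null set, we get
\[
\limsup_{r\to0}D_\delta(x,r)^\delta\le\inf_{c\in\mathbb Q}2|u(x)-c|^\delta=0.
\]
Iterating \eqref{step} now proves the first inequality. The second holds
because $O_\delta(x,2^{-j}t)\le2^{-j\beta}O^*_\delta(x,t)$.
\end{proof}

\begin{lem}\label{l4}
Let $\delta\in(0,1]$ and $u\in L^\delta_\loc(\X)$. Suppose that
$p<\sigma<\infty$ and $\gamma\equiv n/p-n/\sigma<\beta$. Then, for all $x\in\X$
and $t>0$,
\[
O_\sigma(x,t)\lesssim P(O_\delta^*)(x,4t).
\]
\end{lem}

\begin{proof}
Put $B\equiv B(x,t)$ and $h\equiv O_\delta^*(\cdot,4t)$. The right-hand side is
$m\equiv(\fint_{B(x,4t)}h^p\,d\mu)^{1/p}$, and we may assume that it is finite.
Let $y\in B$ satisfy $h(y)<\infty$, and let $r_j\equiv2^{1-j}t$ for $j\ge0$. If
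$z\in B(y,r_j)$, then $B(y,r_j)\subset B(z,2r_j)$, so \eqref{dbl} gives
\[
O_\delta(y,r_j)\lesssim O_\delta(z,2r_j)\le2^{-j\beta}h(z).
\]
We use this in two ways: we take $z=y$, and we average its $p$-th power over
$z\in B(y,r_j)\subset B(x,4t)$ and apply \eqref{dbl}. This yields
\[
O_\delta(y,r_j)\lesssim2^{-j\beta}\min\{h(y),\,2^{jn/p}m\}
\le2^{-j(\beta-\gamma)}h(y)^{p/\sigma}m^{1-p/\sigma}.
\]
Since $\beta>\gamma$, Lemma \ref{l3} shows that
$D_\delta(y,2t)^\sigma\lesssim h(y)^pm^{\sigma-p}$ for almost every $y\in B$.
Now take $c=u(z)$ in the definition of $O_\sigma$, average over $z\in B$, and
use Lemma \ref{l2} with the exponent $\delta$:
\begin{align*}
O_\sigma(x,t)^\sigma
&\le\fint_B\fint_B|u(y)-u(z)|^\sigma\,d\mu(y)\,d\mu(z)\\
&\lesssim\fint_BD_\delta(y,2t)^\sigma\,d\mu(y)
\lesssim m^{\sigma-p}\fint_Bh^p\,d\mu\lesssim m^\sigma.\qedhere
\end{align*}
\end{proof}

Two observations will be used without further mention. First,
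$O_\sigma\le D_\sigma$, and both increase with $\sigma$ by H\"older's
inequality. Second, for $\sigma\in(0,\infty]$, the condition
$\|O_\sigma\|<\infty$ forces $u\in L^\sigma_\loc(\X)$. Indeed, for a ball $B$
of radius $r$ we can then find $t>2r$ and $x\in B$ with $O_\sigma(x,t)<\infty$,
and $B\subset B(x,t)$. Each family in Definition \ref{d2} dominates
$t^{-s}O_\sigma$, so the local integrability in Definitions \ref{d1} and
\ref{d2} is automatic. We only have to compare quasi-seminorms.

\begin{proof}[Proofs of Theorem \ref{t2} and Theorem \ref{t1}(i)]
Let $\sigma\le p$ be finite. Since $D_\sigma\le D_p$, both statements follow
from
\begin{equation}\label{cycle}
\|u\|_{\dot N^s_{p,q}(\X)}\lesssim\|D_\sigma\|\qquad\text{and}\qquad
\|D_p\|\lesssim\|u\|_{\dot N^s_{p,q}(\X)}.
\end{equation}
With a sequence $\vec g$ we associate the function $G(x,t)\equiv t^sg_k(x)$,
$t\in J_k$. It satisfies $\|G\|=(\log2)^{1/q}\|\vec g\|_{\ell^q(L^p(\X))}$.

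Lemma \ref{l2}, applied to $x,y\in B(x,2^{-k})$, shows that
\[
g_k\equiv C2^{ks}D_\sigma(\cdot,2^{1-k})
\]
defines an element of $\mathbb D^s(u)$ for a suitable $C$. For $t\in J_k$ we
have $2^{1-k}\le4t<2^{2-k}$, so $G(x,t)\lesssim D_\sigma(x,4t)$ by \eqref{dbl}.
Lemma \ref{l1} gives the first inequality in \eqref{cycle}.

Conversely, let $\vec g\in\mathbb D^s(u)$ have the exceptional set $E$. Let
$x,y\notin E$ satisfy $0<d(x,y)<t$, and let $k$ be such that $d(x,y)\in J_k$.
Then $2^{-j}t\in J_k$ for some $j\ge0$, and hence
\[
|u(x)-u(y)|\le2^s[G(x,2^{-j}t)+G(y,2^{-j}t)]\le2^s[G^*(x,t)+G^*(y,t)].
\]
Taking the $L^p$ average over $y\in B(x,t)$, we get $D_p\lesssim G^*+P(G^*)$
for $x\notin E$. By Lemma \ref{l1}, $\|D_p\|\lesssim\|G\|$, which gives the
second inequality in \eqref{cycle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(ii)--(iv)]
(ii) Put $\delta\equiv\min\{1,p,\sigma\}$. We may assume that one of $\|D_p\|$
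and $\|O_\sigma\|$ is finite, so that $u\in L^\delta_\loc(\X)$. By (i), Lemma
\ref{l3} and Lemma \ref{l1},
\[
\|D_p\|\lesssim\|D_\delta\|\lesssim\|O^*_\delta\|\lesssim\|O_\delta\|
\le\|O_\sigma\|.
\]
If $\sigma\le p$, the converse is immediate from $O_\sigma\le D_p$. If
$p<\sigma<p_*(s)$, then $n/p-n/\sigma<s$, and we choose $\beta$ strictly
between these two numbers. Lemmas \ref{l4} and \ref{l1} then give
$\|O_\sigma\|\lesssim\|O_\delta\|\le\|D_p\|$.

(iii) Choose $\beta\in(\epsilon,s)$. If $2^{-j-1}t<r\le2^{-j}t$ with $j\ge0$,
then \eqref{dbl} gives
$(t/r)^\epsilon O_\sigma(x,r)\lesssim2^{j\beta}O_\sigma(x,2^{-j}t)$. Thus
\[
O_\sigma(x,t)\le t^sS^{s,\epsilon,\sigma}_t(u)(x)\lesssim O^*_\sigma(x,t),
\]
and the claim follows from (ii) and Lemma \ref{l1}.

(iv) The assumption on $p$ means that $p_*(s)>1$, so
$\tau\equiv\max\{1,\sigma\}<p_*(s)$. If $u$ is integrable on $B=B(x,t)$, then
$|u_B-c|\le(\fint_B|u-c|^\tau\,d\mu)^{1/\tau}$ for every $c$; otherwise
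$O_\tau(x,t)=\infty$. By the inequalities of H\"older and Minkowski,
\[
O_\sigma(x,t)\le t^sA^{s,\sigma}_t(u)(x)\le2O_\tau(x,t).
\]
It remains to apply (ii) with the exponents $\sigma$ and $\tau$.
\end{proof}

\begin{rem}\label{r1}
(i) The devices used above are classical, and what is offered here is their
arrangement. Averaging over a third point and telescoping over concentric balls
are familiar from the theory of Morrey and Campanato spaces. The function
$O^*_\delta$ is a truncated dyadic form of the sharp maximal functions of
Calder\'on \cite{c} and of DeVore and Sharpley \cite{ds}, who proved embeddings
of Sobolev type for them on $\R^n$. Bounding each scale both by a pointwise
quantity and by an $L^p$ mean, as in Lemma \ref{l4}, is the idea of Hedberg
\cite{hed}; see Haj\l asz and Koskela \cite[Section 5]{hk} for its use on
metric spaces. From \cite{gkz} we keep the geometrically weighted majorants
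over smaller scales, the use of Fubini's theorem (made there for the case
$\sigma=p$ of (i)), the deduction of (iv) from (ii), and the power singularity
in the example below.

(ii) Under a reverse doubling condition and for restricted indices,
characterizations by differences and by gradients were obtained earlier in
\cite{my} and \cite{kyz}. For Besov spaces defined by kernels, they were later
extended to spaces of homogeneous type in \cite{whyy,awyy}, and the pointwise
one to matrix weights in \cite{lyy}. Haj\l asz's embedding theorem is reproved
in \cite{agh}, and its transfer to fractional gradients is written out in
\cite[Section 5]{imv}. Two other works are close in spirit to this one. Mal\'y
\cite[Section 3]{m} derives embeddings directly from the difference norm when
$p\ge1$, still using the Sobolev embeddings for Haj\l asz functions. Heikkinen,
Koskela and Tuominen \cite[Section 4]{hkt} prove an approximation theorem
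without a Sobolev-Poincar\'e inequality, using medians and assuming that small
spheres are nonempty.
\end{rem}

It remains to give the examples. They do not depend on the characterizations
just proved.

\begin{proof}[Proof of Theorem \ref{t1}(v)--(vii)]
On $\R^n$, Fubini's theorem gives
\[
\|D_p(\cdot,t)\|^p_{L^p(\R^n)}
=\fint_{B(0,t)}\|u(\cdot+h)-u\|^p_{L^p(\R^n)}\,dh.
\]
Hence $u\in\dot B^s_{p,q}(\R^n)$ for every $q\in(0,\infty]$ as soon as, for
some $\theta>s$,
\begin{equation}\label{crit}
\|u(\cdot+h)-u\|_{L^p(\R^n)}\lesssim\min\{1,|h|^\theta\}\qquad(h\in\R^n).
\end{equation}

(v) and (vi). Under either hypothesis we can choose $\theta$ with
$s<\theta<\min\{1,\,n/p-n/\sigma\}$. Let $\alpha\equiv n/p-\theta$ and
$v(x)\equiv|x|^{-\alpha}$. By rotation and dilation,
\[
\|v(\cdot+h)-v\|_{L^p(\R^n)}=|h|^\theta\,\|v(\cdot+e_1)-v\|_{L^p(\R^n)},
\]
where $e_1$ is the first coordinate vector. The last norm is finite because
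$\alpha p<n<(\alpha+1)p$ and $|v(x+e_1)-v(x)|\lesssim|x|^{-\alpha-1}$ for
$|x|\ge2$. The function $u\equiv\max\{v-1,0\}$ lies in $L^p(\R^n)$ and its
differences are no larger than those of $v$, so it satisfies \eqref{crit}. But
$\alpha>n/\sigma$, so $u\notin L^\sigma(B(0,1))$. Thus $\|O_\sigma\|=\infty$,
and all four quasi-seminorms in Definition \ref{d2} are infinite.

(vii) The function $\varphi(x)\equiv\max\{1-|x|,0\}$ satisfies \eqref{crit}
with $\theta=1$. For all $t\ge1$ we have
$S^{s,s,p}_t(\varphi)\ge I^{s,p}_1(\varphi)$, and the right-hand side is
positive on $B(0,1)$. Since $\int_1^\infty dt/t=\infty$, it follows that
$\varphi\notin\vec S^{s,s,p}\dot B_{p,p}(\R^n)$.
\end{proof}

\begin{rem}\label{r2}
The example for (vii) in \cite{gkz} shows more than is stated: the divergence
can come from the scales $t<1$ alone. This also follows from $\varphi$. For
$j\ge1$, let $r_j\equiv\exp(-2^{jp})$ and
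\[
\varphi_j(x)\equiv r_j^{s-n/p}\varphi\Big(\frac{x-4je_1}{r_j}\Big),\qquad
u\equiv\sum_{j\ge1}2^{-j}\varphi_j.
\]
By scaling, all $\varphi_j$ have the same quasi-seminorm in
$\dot B^s_{p,p}(\R^n)$, so $u\in\dot B^s_{p,p}(\R^n)$ by Minkowski's inequality
and \eqref{sum}. If $x\in B(4je_1,r_j)$, then $u=2^{-j}\varphi_j$ on
$B(x,r_j)$, and hence
$S^{s,s,p}_t(u)(x)\ge2^{-j}I^{s,p}_{r_j}(\varphi_j)(x)$ for $t\ge r_j$.
Scaling once more, we obtain
\[
\int_0^1\|S^{s,s,p}_t(u)\|^p_{L^p(\R^n)}\,\frac{dt}t
\ge\|I^{s,p}_1(\varphi)\|^p_{L^p(B(0,1))}\sum_{j\ge1}2^{-jp}\log\frac1{r_j}
=\infty.
\]
\end{rem}

\end{document}
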